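\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\msbar}{\overline{\text{MS}}}
\newcommand{\krknlo}{\textsf{KrkNLO}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TT}[2]{\langle\mathbf{T}_{#1}\!\cdot\!\mathbf{T}_{#2}\rangle}
\newcommand{\Li}{\mathrm{Li}_2}

\title{\bf Monte Carlo factorisation scheme\\ for processes with coloured final states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \krknlo{} method of matching NLO QCD calculations with a parton shower is extended from colour-neutral final states to any number of massless or massive coloured particles. We construct non-negative first-emission distributions with the exact soft and collinear limits at full colour. For them, the existing parton distribution functions (PDFs) of the Monte Carlo (MC) factorisation scheme absorb the whole collinear remnant. The NLO weights are non-negative and independent of the PDFs, and the virtual+soft weight is given in closed form. If the Born final state contains a massless parton, the factorisation scales are arbitrary. Otherwise they obey one inequality, which we show to be sharp for the recoil prescription used in \krknlo{}.
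\end{abstract}

\section{Introduction}

The \krknlo{} method was introduced in Refs.~\cite{Jadach:2011cr,Jadach:2015mza}. It brings a parton-shower Monte Carlo (PSMC) to NLO accuracy by multiplying its events by weights. An NLO calculation in the $\msbar$ scheme contains a collinear remnant, which is a convolution with the PDFs at Born kinematics and has no counterpart in a PSMC. The method removes it by a change of factorisation scheme.

Jadach, P\l{}aczek, Sapeta, Si\'odmok and Skrzypek~\cite{Jadach:2016} gave the complete matrix $K$ defining this MC scheme, also called the Krk scheme. They showed that it removes the remnant in the production of colour-neutral particles, and left open the case of coloured final states. The method has since been implemented for Higgs production~\cite{Jadach:2016H} and for general colour-singlet processes~\cite{Sarmah}, and this remains its scope~\cite{MCnet}.

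The closest earlier work is that of Jadach~\cite{Jadach:2020}, who argued that the same $K$ serves all processes once the massless Catani--Seymour (CS) dipoles~\cite{CS} are modified. We take two ideas from it: final-state emissions should leave the incoming momenta unchanged, and the soft partition functions can be adjusted to control the remnant. That argument is an outline, however. The existence of its kinematic map was checked with a toy MC, and the dipole integrals were deferred. Its dipoles carry colour factors of either sign, so they are not emission probabilities. Finally, the logarithmic part of the remnant is removed by solving for the factorisation scale, at each Born point, an equation that itself contains the convolution.

Here we give a complete construction, with the following new results.
\begin{enumerate}[(i)]
\item For any process, including those with massive coloured particles, there are explicit \emph{non-negative} emission distributions, exact in the singular limits at full colour, which leave no remnant in the MC scheme. The virtual+soft correction has the closed form (\ref{eq:Delta}). This is Theorem~\ref{th:main}.
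\item The factorisation scales are chosen by the user, without reference to the PDFs. For processes with jets any choice is allowed.
\item For other processes the scales obey an inequality that cannot be relaxed within the class of distributions specified in Theorem~\ref{th:sharp}. It excludes the colour-singlet choice $\mu_F=Q$ for $q\bar q\to t\bar t$ near threshold. The same theorem excludes the $\msbar$ and DIS schemes.
\end{enumerate}
The key step is to partition the \emph{total} soft radiation pattern, which is positive, instead of the individual dipoles. The share given to each incoming parton is fixed by its factorisation scale.

Several ingredients are borrowed. The remnant of the Frixione--Kunszt--Signer (FKS) subtraction~\cite{FKS} is process independent and has the $z$-dependence of $K$, although the FKS counter terms are not probabilities either. The kinematic maps come from Refs.~\cite{CS,FNO,RAMBO}. Separating soft from hard-collinear counter terms is a common device, see e.g.\ Ref.~\cite{Magnea}. Our optional cap on the real weight is that of Nason and Salam~\cite{NasonSalam}. Their method and \textsf{POWHEG}~\cite{FNO} apply to general processes, but keep the convolution in the Born-level weight. The \textsf{ESME} method~\cite{ESME} reaches positive weights by a different, stochastic route.

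Section~2 states what the method requires. In Section~3 the emission distributions are constructed and integrated. Section~4 contains the two theorems. Section~5 gives the MC weights and analytical cross-checks, and Section~6 a summary. An auxiliary integral is evaluated in the Appendix.

\section{The method}

We consider an unpolarised tree-level process $a(p_a)+b(p_b)\to N$ particles. The incoming partons are massless, effective vertices are allowed, and no fragmentation functions are involved. Born and real configurations are denoted by $\Phi$ and $\Phi'$, and their squared matrix elements by $B(\Phi)$ and $R(\Phi')$. The indices $i,l$ run over all coloured legs, $j$ over the massless coloured final-state legs, and $r$ over $a$, $b$ and all $j$, unless stated otherwise. Energies and angles refer to the rest frame of the incoming partons. We set
\begin{equation}
Q^2=2p_a\cdot p_b,\qquad \xi_r=\frac{2E_r}{Q},\qquad L_{a,b}=\ln\frac{\mu_{a,b}^2}{Q^2},
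\end{equation}
so that $\xi_a=\xi_b=1$. The factorisation scales $\mu_a,\mu_b$ are Lipschitz functions of $\Phi$.

The observable $O$ is bounded, Lipschitz continuous and infrared safe, and vanishes near configurations with fewer than $N$ resolved particles. As usual, Born events are generated with a smooth cut $0\le F(\Phi)\le1$. It has compact support in the resolved Born phase space and equals 1 near all Born configurations in the support of $O$. With flavour sums and symmetry factors understood,
\begin{equation}
d\sigma_B=dx_a\,dx_b\,f_a^{\rm MC}(x_a,\mu_a)\,f_b^{\rm MC}(x_b,\mu_b)\,\frac{FB}{2Q^2}\,d\Phi_N .
\end{equation}

The PDFs are those of Ref.~\cite{Jadach:2016}, $f^{\rm MC}=f^{\msbar}+K\otimes f^{\msbar}$. We work in $d=4+2\eps$ dimensions and write the azimuthally averaged kernel for $a'\to a$ as $P_{aa'}+\eps P'_{aa'}+{\cal O}(\eps^2)$. Then Eq.~(4.3) of that paper reads
\begin{equation}
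\begin{split}
K_{aa'}&=\frac{\alpha_s}{2\pi}\Big[K^+_{aa'}(z)-\kappa_a\,\delta_{aa'}\,\delta(1-z)\Big],\qquad
K^+_{aa'}=P_{aa'}\ln\frac{(1-z)^2}{z}+P'_{aa'},\\
\kappa_q&=C_F\Big(\frac{\pi^2}{3}+\frac{17}{4}\Big),\qquad
\kappa_g=C_A\Big(\frac{\pi^2}{3}+\frac{341}{72}\Big)-\frac{59}{36}T_f .
\end{split}
\label{eq:K}
\end{equation}
Here $T_f=n_fT_R$, and the term $4C_a\ln(1-z)/(1-z)$ in $K^+_{aa}$ is a plus distribution.

A PSMC makes its first emission, $\Phi\to\Phi'_r$, in channel $r$ with a distribution $d\Lambda_r$. We write $d\tilde\Lambda_r$ for the same distribution with the PDF ratio of backward evolution included. This ratio is $f_{a'}(x_a/z)/[zf_a(x_a)]$ for $r=a$, likewise for $r=b$, and 1 otherwise. Let $D(\Phi')$ be the resulting approximation to $R$. For a constant $1\le\lambda\le\infty$ we define
\begin{equation}
W_R=\min(R/D,\lambda),\qquad R_H=R-W_RD\ \ge0,
\label{eq:WR}
\end{equation}
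with $R_H=R$ where $D=0$. Let $d\sigma_H$ be the tree-level cross section built from $R_H$. The original method has $\lambda=\infty$. In that case $d\sigma_H$ contains only what the shower cannot reach, such as $q\bar q\to Hg$ in Higgs production.

The task is to find $d\Lambda_r\ge0$ and a function $\Delta(\Phi)$, both independent of the PDFs, such that up to relative ${\cal O}(\alpha_s^2)$
\begin{equation}
\sigma_{\rm NLO}[O]=\int d\sigma_B\Big\{(1+\Delta)\,O(\Phi)+\sum_r\int d\tilde\Lambda_r\big[W_R\,O(\Phi'_r)-O(\Phi)\big]\Big\}+\int d\sigma_H\,O(\Phi').
\label{eq:master}
\end{equation}

\section{MC distributions for an arbitrary process}

\subsection{Kinematics}

An emitted parton of momentum $k$ is described by its energy fraction $\xi=2k^0/\sqrt{\hat s}$ and a vector $n=(1,\hat n)$, where $\sqrt{\hat s}$ is the partonic energy of the real process. If $\hat n$ has polar angle $\theta_r$ about the direction $\hat n_r$ of leg $r$, we set $u_r=(1-\cos\theta_r)/2$. The rotation-invariant angular measure is
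\begin{equation}
[dn]=du\,[u(1-u)]^\eps\,d\hat\phi,\qquad
\Omega_\eps\equiv\int\frac{[dn]}{u}=\frac{\Gamma(1+\eps)^2}{\eps\,\Gamma(1+2\eps)}=\frac1\eps+{\cal O}(\eps),
\end{equation}
where $d\hat\phi$ is the azimuthal measure normalised to 1. In channel $r$ we abbreviate $u=u_r$ and $z=1-\xi/\xi_r$, with $0<\xi<\xi_r$. There are three types of channel.

\begin{enumerate}[(A)]
\item \emph{Initial-state channels $a$, $b$.} The incoming momenta become $p_a/z$ and $p_b$. In their rest frame, reached by a longitudinal boost, $k$ points along $\hat n$. All Born final-state momenta undergo the Lorentz transformation of Ref.~\cite{CS} that takes $p_a+p_b$ to $p_a/z+p_b-k$. This is the map of Ref.~\cite{Jadach:2016}, whose Sudakov variables are $\alpha=\xi(1-u)$ and $\beta=\xi u$. We use it whatever the colour connections are.

\item \emph{Final-state channels $j$}~\cite{FNO}. The incoming momenta are unchanged. The emitter gets the energy fraction $\xi'=(\xi_j-\xi)/(1-\xi u)$ and makes the angle $\theta_j$ with $k$. The three-momentum of the pair points along $\hat n_j$, and $k$ has azimuth $\phi$ about this axis. The value of $\xi'$ preserves the invariant mass of the other particles, which are boosted along the axis to conserve momentum.

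\item \emph{A soft channel $r=0$}, used only if $N\ge2$ and there is no leg $j$. Sums over channels then include it. The incoming momenta are unchanged and $k=\xi Qn/2$. The Born three-momenta are multiplied by a common factor $\eta$, such that the new energies $E'_s$ add up to $Q\sqrt{1-\xi}$. They are then boosted to total momentum $p_a+p_b-k$. This requires $\xi<\xi_0\equiv1-(\sum_sm_s)^2/Q^2$, where $s=1,\dots,N$.
\end{enumerate}

In four dimensions the product of flux and phase space equals its Born value times $Q^2X_r\,\xi\,d\xi\,[dn]/(16\pi^2)$, where~\cite{CS,FNO,RAMBO}
\begin{equation}
X_{a,b}=1,\qquad X_j=\frac{z}{(1-\xi u)^2},\qquad
X_0=\eta^{3N-5}\,\frac{\sum_s\vec p_s^{\;2}/E_s}{\sum_s\vec p_s^{\;2}/E'_s}\,\prod_s\frac{E_s}{E'_s}.
\end{equation}
In $d$ dimensions there is a further factor $(v_rQ^2/4\pi)^\eps/\Gamma(1+\eps)$, with
\begin{equation}
v_{a,b}=\xi^2/z,\qquad v_j=z^2\xi^2,\qquad v_0=\xi^2 .
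\end{equation}
In addition $X_j$ and $X_0$ acquire the factors $(1-\xi u)^{-2\eps}$ and $\eta^{2\eps(N-1)}$, which tend to 1 in the singular limits of their channels. We shall use
\begin{equation}
a_\eps=\frac{\alpha_s}{2\pi}\Big(\frac{4\pi\mu_R^2}{Q^2}\Big)^{-\eps}\frac1{\Gamma(1+\eps)} .
\end{equation}

\subsection{Singular limits of the matrix elements}
\label{sec:limits}

This subsection collects the standard results~\cite{CS,FKS,CDT} on which we rely. Let $\TT il$ be the Born colour correlators divided by $B$, and let $C_i=\mathbf T_i^2$. The soft radiation pattern is
\begin{equation}
\E(\hat n)=-\sum_{i,l}\TT il\,\frac{p_i\cdot p_l}{(p_i\cdot n)(p_l\cdot n)} .
\label{eq:E}
\end{equation}
The current $\sum_i\mathbf T_i\,p_i^\mu/(p_i\cdot n)$ is conserved, so $\E$ is a sum of squared norms over the physical gluon polarisations. Hence $\E\ge0$. Colour conservation also gives $u_r\E=C_r+{\cal O}(\sqrt{u_r})$ near each massless leg.

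For a Born gluon let $\chi(\phi)$ be $d-2$ times the fraction of $B$ in which it is linearly polarised along the azimuth $\phi$. Its azimuthal average is 1, and $0\le\chi\le2$ in four dimensions. The collinear kernels $\hat P_r(z,\phi)$ are
\begin{equation}
\begin{array}{ll}
\text{quark emitting a gluon:}&C_F\big[2z/(1-z)+(1+\eps)(1-z)\big],\\[1mm]
\text{initial state, }g\to g:&2C_A\big[z/(1-z)+z(1-z)+\chi(1-z)/z\big],\\[1mm]
\text{initial state, }q\to g:&C_F\big[(1+\eps)z+2\chi(1-z)/z\big],\\[1mm]
\text{initial state, }g\to q:&T_R\big[1-2z(1-z)/(1+\eps)\big],\\[1mm]
\text{final state, }g\to gg:&C_A\big[2z/(1-z)+\chi z(1-z)\big],\\[1mm]
\text{final state, }g\to q\bar q:&T_R\big[1-2\chi z(1-z)/(1+\eps)\big].
\end{array}
\label{eq:P}
\end{equation}

Suppose that one parton $k$ is unresolved; in a final-state collinear pair we take it to be the softer one. In the variables of the nearest massless leg $r$, the function $\xi^2uR$ is smooth in $\xi$, $\sqrt u$, $\phi$ and $\Phi$. Its boundary values follow from
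\begin{equation}
R\ \xrightarrow{\ \xi\to0\ }\ \delta_g\,\frac{16\pi\alpha_s}{Q^2\xi^2}\,B\,\E,\qquad
R\ \xrightarrow{\ u\to0\ }\ \frac{8\pi\alpha_s}{Q^2\xi X_r}\,\frac{\hat P_r}{\xi_r\,u}\,B .
\label{eq:limits}
\end{equation}
Here $\delta_g=1$ if $k$ is a gluon and $\delta_g=0$ otherwise. For a final-state pair, the collinear limit is summed over those assignments of emitter and emitted parton that occur in Eq.~(\ref{eq:P}). There are two for $gg$, and one for $qg$ or $q\bar q$. In $d$ dimensions $\alpha_s$ carries a factor $\mu_R^{-2\eps}$.

We write the angular integral of $\E$ as
\begin{equation}
J(\eps)=\int[dn]\,\E=\frac{C}{\eps}+J_0+\eps J_1+{\cal O}(\eps^2),\qquad C=C_a+C_b+\sum_jC_j ,
\label{eq:J}
\end{equation}
leaving $B$ and the correlators unexpanded in $\eps$. Let $u_{il}=(1-\cos\theta_{il})/2$. A massless dipole in Eq.~(\ref{eq:E}) integrates to $\Omega_\eps\,u_{il}^{\eps}\,{}_2F_1(\eps,\eps;1+\eps;1-u_{il})$~\cite{vanNeerven}. If all coloured legs are massless, this gives
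\begin{equation}
\begin{split}
J_0&=-\sum_{i\ne l}\TT il\ln u_{il},\\
J_1&=-\sum_{i\ne l}\TT il\Big[\frac12\ln^2u_{il}+\Li(1-u_{il})-\frac{\pi^2}{6}\Big].
\end{split}
\label{eq:J01}
\end{equation}
In general $a_\eps J/\eps$ is the FKS soft integral with $\xi_{\rm cut}=1$. It is also known in closed form for massive legs, see Appendix~A of Ref.~\cite{MadFKS}.

The renormalised one-loop correction has the form
\begin{equation}
a_\eps B\Big\{-\frac{C}{\eps^2}+\frac1\eps\Big[\gamma_a+\gamma_b+\sum_j(\gamma_j-2C_j\ln\xi_j)-J_0\Big]+V\Big\},
\label{eq:virt}
\end{equation}
which defines its finite part $V$. Here $\gamma_q=\frac32C_F$ and $\gamma_g=\frac{11}{6}C_A-\frac23T_f$.

\subsection{Soft partition functions}

We call the scales \emph{admissible} in the following three cases:
\begin{equation}
\begin{array}{lll}
\text{(a)}&\text{there is at least one leg }j:&\mu_a,\ \mu_b\ \text{arbitrary},\\
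\text{(b)}&\text{there is no leg }j\text{ and }N\ge2:&C_aL_a+C_bL_b\le J_0,\\
\text{(c)}&N=1:&C_aL_a+C_bL_b=J_0 .
\end{array}
\label{eq:adm}
\end{equation}
Every process has admissible scales, for instance $\mu_a^2=\mu_b^2=Q^2e^{J_0/(C_a+C_b)}$.

\begin{lemma}
\label{lem:S}
For admissible scales there are Lipschitz functions $S_r(\hat n)\ge0$, one for each channel, with the following properties. They add up to 1. Each product $S_r\E$ is Lipschitz away from $\hat n_r$, and $S_0\E$ is Lipschitz everywhere. Finally,
\begin{equation}
I_r\equiv\int[dn]\Big(S_r\E-\frac{C_r}{u_r}\Big)\Big|_{\eps=0}=C_rL_r\qquad\text{for }r=a,b .
\label{eq:tune}
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\frac12\ln(u_b/u_a)$ be the rapidity of $\hat n$, and let $\vartheta(x)=\min(1,\max(0,x))$. The function $\E$ is non-negative, real analytic away from its poles and not identically zero. Its integral over any rapidity interval is therefore strictly positive.

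In case (a), let $y_+$ and $y_-$ be the largest and smallest rapidities of the legs $j$. Take
\begin{equation}
S_a=\vartheta\Big(\frac{y-y_+}{\tau_a}-1\Big),\quad
S_b=\vartheta\Big(\frac{y_--y}{\tau_b}-1\Big),\quad
S_j=(1-S_a-S_b)\frac{u_j^{-1}}{\sum_{j'}u_{j'}^{-1}},
\label{eq:Sa}
\end{equation}
with $\tau_a,\tau_b>0$. The supports of $S_a$ and $S_b$ are disjoint and avoid all $\hat n_j$. Near the pole of any other leg $r'$, the function $S_r$ either vanishes or contains a factor $u_{r'}$. This gives the stated regularity.

The integral $I_a$ is continuous and strictly decreasing in $\tau_a$. It tends to $-\infty$ as $\tau_a\to\infty$. As $\tau_a\to0$, $S_a$ increases to $\theta(y-y_+)$, which covers half a neighbourhood of a pole $C_j/u_j$, so $I_a\to+\infty$. Hence exactly one $\tau_a$ solves Eq.~(\ref{eq:tune}). The same holds for $\tau_b$.

In cases (b) and (c) take
\begin{equation}
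S_a=\vartheta(y-Y_a),\qquad S_b=1-\vartheta(y-Y_b),\qquad S_0=1-S_a-S_b .
\end{equation}
Because of the two beam poles, $I_a$ decreases from $+\infty$ to $-\infty$ as $Y_a$ grows, and $I_b$ increases from $-\infty$ to $+\infty$ as $Y_b$ grows. So Eq.~(\ref{eq:tune}) fixes $Y_a$ and $Y_b$. If $Y_b=Y_a$, then $S_a+S_b=1$ and $I_a+I_b=J_0$ by Eq.~(\ref{eq:J}). Condition (b) is therefore equivalent to $Y_b\le Y_a$, that is to $S_0\ge0$. Condition (c) gives $S_0=0$.
\end{proof}

The derivatives of $I_{a,b}$ with respect to the parameters do not vanish. The $S_r$ are thus also locally Lipschitz in the Born momenta and the correlators.\footnote{The normalised correlators can vary rapidly near a zero of $B$. They always appear multiplied by $B$, and $B$ times their gradient is bounded, so the estimates below are unaffected.}
They depend on $n$ only through scalar products, which defines them in $d$ dimensions. Equation~(\ref{eq:tune}) is a monotonic equation in one variable and contains no PDFs. For massless partons its left-hand side is given in closed form in the Appendix.

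\subsection{Emission distributions}

Choose a Lipschitz function $\xi_c(\Phi)$ with $0<\xi_c<\xi_r$ for all channels, for example half the smallest $\xi_r$. Set
\begin{equation}
h(\xi)=\max\Big(0,1-\frac{\xi}{\xi_c}\Big),\qquad
\psi_{a,b}=\frac{1}{u\,[1+u(e^{-L_{a,b}}-1)]},\qquad\psi_j=\frac1u .
\end{equation}
For each splitting of each leg we define
\begin{equation}
\begin{split}
d\Lambda_r&=a_\eps\,v_r^\eps\,G_r\,d\xi\,[dn],\\
G_r&=\delta_g\,\frac{2h}{\xi}\,S_r\E+\Big[\frac{\hat P_r}{\xi_r}-\delta_g\,\frac{2C_rh}{\xi}\Big]\psi_r,
\qquad G_0=\frac{2h}{\xi}\,S_0\E .
\end{split}
\label{eq:G}
\end{equation}
We call the two terms of $G_r$ soft and hard. The MC matrix element is
\begin{equation}
D(\Phi')=\sum\frac{8\pi\alpha_s}{Q^2\xi X_r}\,G_r\,F(\Phi)\,B(\Phi),
\label{eq:D}
\end{equation}
where the sum runs over all choices of the emitted parton and the channel. In each term $\Phi$ is obtained by inverting the corresponding map. This sum accounts for the ratio of the real and Born symmetry factors.

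For a colour-neutral final state $\E=C_a/[u(1-u)]$. At $\mu_a=\mu_b=Q$ one may take $S_a=1-u=\alpha/(\alpha+\beta)$, and then $G_a=\hat P_a/u$. After azimuthal averaging these are the distributions of Ref.~\cite{Jadach:2016}.

\begin{lemma}
\label{lem:D}
In four dimensions $G_r\ge0$, and $G_r>0$ almost everywhere for $r\neq0$. Near a single-unresolved configuration around whose Born limit $F=1$,
\begin{equation}
\xi^2u\,|R-D|\le{\rm const}\cdot\min(\xi,\sqrt u).
\label{eq:est}
\end{equation}
\end{lemma}

\begin{proof}
The soft terms are non-negative because $\E\ge0$ and $S_r\ge0$. Every gluon-emission kernel in Eq.~(\ref{eq:P}) satisfies $\hat P_r\ge2C_rz/(1-z)$. The bracket in Eq.~(\ref{eq:G}) is therefore at least $2C_r(z-h)/\xi$, which is positive since $\xi_c<\xi_r$. The other kernels are positive almost everywhere because $0\le\chi\le2$. Also $\psi_r>0$.

For the estimate, note first that terms of Eq.~(\ref{eq:D}) which cluster two hard, well separated partons are bounded. Any singularity of their Born factor is removed by $F$.

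We show that the left-hand side of Eq.~(\ref{eq:est}) is ${\cal O}(\xi)$, uniformly in $u$. The only terms of order $\xi^{-2}$ are the soft terms in which $k$ is the emitted gluon. All others are ${\cal O}(1/(\xi u))$, including those in which $k$ is a soft emitter and $X_j\propto\xi$. In channel $r$ itself the variables are exactly $(\xi,\hat n,\Phi)$. In a channel $r'\ne r$ the direction and the Born point differ from these by ${\cal O}(\xi)$, and $S_{r'}\E$ is Lipschitz there. Moreover $h$ and the Jacobians are $1+{\cal O}(\xi)$. Since the partition functions add up to 1,
\[
\xi^2uD=\delta_g\,16\pi\alpha_sB\,u\E/Q^2+{\cal O}(\xi).
\]
By Eq.~(\ref{eq:limits}) the same is true of $\xi^2uR$.

Next we show that it is ${\cal O}(\sqrt u)$, uniformly in $\xi$. Terms that do not cluster the collinear pair are ${\cal O}(\xi^{-2})$ and contribute ${\cal O}(u)$. In the remaining terms $uS_r\E=C_r+{\cal O}(\sqrt u)$ and $u\psi_r=1+{\cal O}(u)$. The function $h$ then cancels, and
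\[
\xi uG_r=\xi\hat P_r/\xi_r+{\cal O}(\sqrt u).
\]
This reproduces the collinear limit in Eq.~(\ref{eq:limits}).
\end{proof}

The phase-space measure is $\xi\,d\xi\,du$, and $\min(\xi,\sqrt u)\le\xi^{1/2}u^{1/4}$. So $R-D$ is absolutely integrable, even when multiplied by powers of $\ln\xi$ and $\ln u$. The estimate also holds for $\eps>0$, so the limit $\eps\to0$ can be taken under the integral. The maps (A) and (B) each cover the whole real phase space. Hence the distributions leave no empty regions, apart from those due to the generation cut and to flavour channels with no Born ancestor.

\subsection{Integrated counter terms: initial-state channels}
\label{sec:ini}

Let $A_r=\int[dn]\,S_r\E$, so that $\sum_rA_r=J$. Equation~(\ref{eq:tune}) and an elementary integration give
\begin{equation}
A_a=C_a\Big(\frac1\eps+L_a\Big)+{\cal O}(\eps),\qquad
\int[dn]\,\psi_a=\frac1\eps+L_a+{\cal O}(\eps).
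\label{eq:same}
\end{equation}
The soft and hard terms thus produce the same angular factor. We integrate $d\Lambda_a$ at fixed $z=1-\xi$, using
$\xi^{-1+2\eps}=\delta(\xi)/(2\eps)+(1/\xi)_++2\eps(\ln\xi/\xi)_++{\cal O}(\eps^2)$. In units of $a_\eps$, and up to ${\cal O}(\eps)$, the two terms give
\begin{align}
\text{soft:}\quad&\delta_{aa'}\Big\{\frac{A_a}{\eps}\,\delta(\xi)+2C_ah\Big[\Big(\frac1\eps+L_a\Big)\Big(\frac1\xi\Big)_++2\Big(\frac{\ln\xi}{\xi}\Big)_+-\frac{\ln z}{\xi}\Big]\Big\},\\
\text{hard:}\quad&\Big[P_{aa'}-\delta_{aa'}\frac{2C_ah}{\xi}\Big]\Big(\frac1\eps+L_a+\ln\frac{\xi^2}{z}\Big)+P'_{aa'} .
\end{align}
Since $h(0)=1$, the function $h$ drops out of the sum:
\begin{equation}
\frac1{a_\eps}\frac{d\Lambda_a}{dz}=\delta_{aa'}\,\frac{A_a}{\eps}\,\delta(1-z)+\Big(\frac1\eps+L_a\Big)P^+_{aa'}(z)+K^+_{aa'}(z).
\label{eq:marg}
\end{equation}
Here $P^+$ is $P$ with $1/(1-z)$ read as a plus distribution.

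In the same units, the $\msbar$ collinear counter term at the scale $\mu_a$ is
\[
-\Big(\frac1\eps+L_a\Big)\big[P^+_{aa'}+\gamma_a\,\delta_{aa'}\,\delta(1-z)\big].
\]
Expressing the Born term through $f^{\rm MC}$ adds $-K^+_{aa'}+\kappa_a\delta_{aa'}\delta(1-z)$. The three contributions sum to $\delta_{aa'}\delta(1-z)\,U_a$, with
\begin{equation}
U_a=\frac{A_a}{\eps}-\gamma_a\Big(\frac1\eps+L_a\Big)+\kappa_a .
\label{eq:Ua}
\end{equation}
Nothing is left at $z<1$, in any flavour channel and for any colour structure. The same holds for leg $b$.

\subsection{Integrated counter terms: remaining channels}

These channels do not change $x_a$ or $x_b$, so only their total integrals $a_\eps U_r$ are needed. Summing over the splittings of leg $j$, we regroup Eq.~(\ref{eq:G}) as
\begin{equation}
\sum G_j=\frac{2h}{\xi}\Big(S_j\E-\frac{C_j}{u}\Big)+\frac{\sum\hat P_j}{\xi_j\,u}.
\end{equation}
The first term has the finite angular integral $A_j-C_j\Omega_\eps$. Its energy integral is
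\begin{equation}
2\int_0^{\xi_c}d\xi\,\xi^{-1+2\eps}z^{2\eps}h=\frac1\eps+\ell+{\cal O}(\eps),\qquad\ell=2\ln\xi_c-2 .
\end{equation}
The second term reduces to Euler beta functions:
\begin{equation}
\begin{split}
&\int_0^1dz\,[z(1-z)]^{2\eps}\int d\hat\phi\,\sum\hat P_j=\frac{C_j}{\eps}-\gamma_j+\eps\gamma'_j+{\cal O}(\eps^2),\\
&\gamma'_q=C_F\Big(\frac{13}{2}-\frac{2\pi^2}{3}\Big),\qquad
\gamma'_g=C_A\Big(\frac{67}{9}-\frac{2\pi^2}{3}\Big)-\frac{23}{9}T_f .
\end{split}
\end{equation}
It comes with the factor $\Omega_\eps\,\xi_j^{2\eps}$. The pieces $\pm C_j\Omega_\eps/\eps$ cancel between the two terms, which leaves
\begin{equation}
\begin{split}
U_j&=\frac{A_j}{\eps}+\ell\Big(A_j-\frac{C_j}{\eps}\Big)+\frac{2C_j\ln\xi_j-\gamma_j}{\eps}
+\gamma'_j-2\gamma_j\ln\xi_j+2C_j\ln^2\xi_j,\\
U_0&=\frac{A_0}{\eps}+\ell A_0 .
\end{split}
\label{eq:Uj}
\end{equation}

The individual $A_r$ are complicated, but only two combinations of them enter $\sum_rU_r$. Both follow from Eqs.~(\ref{eq:J}) and (\ref{eq:same}):
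\begin{equation}
\sum_rA_r=J,\qquad
A_0+\sum_j\Big(A_j-\frac{C_j}{\eps}\Big)=J_0-C_aL_a-C_bL_b+{\cal O}(\eps).
\label{eq:sums}
\end{equation}

\section{Universality of PDFs in MC scheme}

\subsection{Absence of the collinear remnant}

\begin{theorem}
\label{th:main}
Take any process of Section~2, any admissible scales (\ref{eq:adm}), the PDFs (\ref{eq:K}) and the non-negative distributions (\ref{eq:G}). Then Eq.~(\ref{eq:master}) holds, with absolutely convergent four-dimensional integrals and
\begin{equation}
\begin{split}
\Delta=\frac{\alpha_s}{2\pi}\Big\{&V+J_1+\kappa_a+\kappa_b-\gamma_aL_a-\gamma_bL_b
+2(\ln\xi_c-1)\big(J_0-C_aL_a-C_bL_b\big)\\
&+\sum_j\big(\gamma'_j-2\gamma_j\ln\xi_j+2C_j\ln^2\xi_j\big)\Big\}.
\end{split}
\label{eq:Delta}
\end{equation}
\end{theorem}

\begin{proof}
We start from the NLO cross section in the $\msbar$ scheme. Let $D_r$ denote the terms of Eq.~(\ref{eq:D}) and $\Phi_r$ their Born points. The real contribution is split as
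\begin{equation}
R\,O(\Phi')=(R-D)\,O(\Phi')+\sum D_r\big[O(\Phi')-O(\Phi_r)\big]+\sum D_r\,O(\Phi_r).
\label{eq:split}
\end{equation}
The first term is integrable at $\eps=0$ by Lemma~\ref{lem:D}, and the second by the infrared safety of $O$. Next write $R-D=(W_R-1)D+R_H$. Since $\lambda\ge1$, both pieces are bounded in modulus by $|R-D|$. The first two terms of Eq.~(\ref{eq:split}) therefore give the $d\tilde\Lambda_r$ and $d\sigma_H$ integrals of Eq.~(\ref{eq:master}), each of which converges separately. They are of relative order $\alpha_s$, so the scheme and scales of their PDFs can be changed at no cost.

The Born term plus the collinear counter terms is independent of the factorisation scales at this order, point by point in $\Phi$. We may thus evaluate it at $\mu_a(\Phi)$ and $\mu_b(\Phi)$. By Section~3, the last term of Eq.~(\ref{eq:split}), the collinear counter terms and the change of scheme together give $\int d\sigma_B\,O(\Phi)\,a_\eps\sum_rU_r$. From Eqs.~(\ref{eq:Ua}), (\ref{eq:Uj}) and (\ref{eq:sums}), the poles of $\sum_rU_r$ are
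\[
\frac{C}{\eps^2}+\frac1\eps\Big[J_0-\gamma_a-\gamma_b-\sum_j(\gamma_j-2C_j\ln\xi_j)\Big].
\]
They cancel those of Eq.~(\ref{eq:virt}). The finite parts add up to Eq.~(\ref{eq:Delta}).
\end{proof}

In case (a) the proof also covers lepton beams. One drops the corresponding channel and all terms labelled by it.

\subsection{Which scales and schemes are possible?}

The restriction on the scales in Eq.~(\ref{eq:adm}) does not come from our particular choice (\ref{eq:G}). To see this, consider any set of non-negative distributions for which $D$ has the exact soft limit and $R-D$ is integrable. Let it consist of two initial-state channels with the map (A), and any number of channels that preserve the incoming momenta. Write the initial-state gluon-emission densities as
\begin{equation}
G_r=\frac{\hat P_r}{u_r}+\frac2\xi\,\rho_r(\xi,\hat n,\Phi),\qquad r=a,b .
\label{eq:reg}
\end{equation}
We call the set \emph{regular} if $\rho_r$ is continuous up to $\xi=0$ away from the beam directions and is bounded, locally in $\xi$ and $\Phi$, by an integrable function of $\hat n$. The distributions of Ref.~\cite{Jadach:2016} and those of Eq.~(\ref{eq:G}) are regular.

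\begin{theorem}
\label{th:sharp}
Let the Born final state contain no massless coloured parton. Suppose that a regular set satisfies Eq.~(\ref{eq:master}) for all PDFs and observables, with a PDF-independent $\Delta$, in a scheme $K+\frac{\alpha_s}{2\pi}\delta K$ where $\delta K$ is continuous for $z<1$. Then the limits $\nu_r=\lim_{z\to1}\frac12(1-z)\,\delta K_{rr}(z)$, $r=a,b$, exist and are finite, and
\begin{equation}
C_aL_a+C_bL_b+\nu_a+\nu_b\le J_0 .
\label{eq:bound}
\end{equation}
In particular, in the MC scheme condition (b) is both necessary and sufficient.
\end{theorem}

\begin{proof}
We repeat the calculation of Section~\ref{sec:ini} at $z<1$ with the density (\ref{eq:reg}). The term $\hat P_r/u_r$ gives $P_{rr}/\eps+K^+_{rr}$. After the counter term and the change of scheme are added, the flavour-diagonal remnant is
\begin{equation}
\frac2\xi\int[dn]\,\rho_r-L_rP_{rr}(z)-\delta K_{rr}(z).
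\label{eq:rem}
\end{equation}
It multiplies $f_r(x_r/z)$. The other channels and $\Delta$ contain this PDF only at $x_r$, so the expression (\ref{eq:rem}) must vanish. Multiply it by $\xi/2$ and let $\xi\to0$. By dominated convergence $\nu_r$ exists, and
\begin{equation}
\int[dn]\,\rho_r\big|_{\xi=0}=C_rL_r+\nu_r .
\end{equation}
The other channels are non-negative and the total has the exact soft limit. Therefore
\[
(\rho_a+\rho_b)\big|_{\xi=0}\le\E-\frac{C_a}{u_a}-\frac{C_b}{u_b}.
\]
The right-hand side integrates to $J_0$, which proves Eq.~(\ref{eq:bound}). Sufficiency for $\delta K=0$ is Theorem~\ref{th:main}.
\end{proof}

A finite $\nu_r$ requires the transformation from $\msbar$ to contain $\ln(1-z)/(1-z)$ with exactly the coefficient $4C_r$ of Eq.~(\ref{eq:K}). This coefficient is $0$ for the $\msbar$ scheme itself and $2C_F$ for quarks in the DIS scheme. Neither admits a regular set, at any scale.

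For colour-neutral final states $J_0=0$, and the bound is $\mu_a\mu_b\le Q^2$. The choice of Ref.~\cite{Jadach:2016} saturates it. A heavy-quark pair at threshold radiates as a single charge at rest, with Casimir $C_R$. Colour conservation then reduces Eq.~(\ref{eq:E}) to
\begin{equation}
\E=\frac{C_a}{u_a}+\frac{C_b}{u_b}-C_R,\qquad\text{so that}\qquad J_0=-C_R .
\end{equation}
In $q\bar q\to t\bar t$ one has $C_R=C_A$. In the threshold limit a common scale must therefore satisfy
\begin{equation}
\mu_F\le Q\,e^{-C_A/(4C_F)}=Q\,e^{-9/16}\approx1.14\,m_t .
\end{equation}
Thus $\mu_F=m_t$ is allowed near threshold, while $\mu_F=Q$ is not.

\section{NLO cross sections in the \krknlo{} method}

\subsection{MC weights}

As in any backward evolution, we assume that the PDFs are positive. Emissions are ordered in $t=Q^2\xi^2u_r$, with $u_0\equiv1$, down to a cutoff $t_0$. The no-emission probability is $\Pi(t)=\exp(-\sum_r\int_{t'>t}d\tilde\Lambda_r)$. The algorithm has four steps.
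\begin{enumerate}
\item Generate $\Phi$ from $d\sigma_B$ and give it the weight $W_{VS}=\Delta+\sqrt{1+\Delta^2}$. This weight is positive and equals $1+\Delta+{\cal O}(\alpha_s^2)$.
\item Generate the first emission from $\Pi(t)\,d\tilde\Lambda_r$.
\item If there is an emission, multiply the weight by $W_R$, which lies between $0$ and $\lambda$.
\item Add the non-negative, finite tree-level sample $d\sigma_H$.
\end{enumerate}
Neither weight contains a PDF. Unitarity, $\Pi(t_0)+\sum_r\int_{t>t_0}\Pi\,d\tilde\Lambda_r=1$, brings the result to the form
\begin{equation}
\begin{split}
\sigma_{\rm MC}[O]={}&\int d\sigma_B\,W_{VS}\Big\{O(\Phi)+\sum_r\int_{t>t_0}d\tilde\Lambda_r\,\Pi(t)\big[W_RO(\Phi'_r)-O(\Phi)\big]\Big\}\\
&+\int d\sigma_H\,O(\Phi').
\end{split}
\end{equation}
We have $0\le1-\Pi(t)\le{\rm const}\cdot\alpha_s[1+\ln^2(Q^2/t)]$, and the square bracket stays integrable when multiplied by these logarithms. The limit $t_0\to0$ therefore exists and agrees with Eq.~(\ref{eq:master}) up to relative ${\cal O}(\alpha_s^2)$. Running the coupling and the PDF ratios with $t$ affects only higher orders. So do further emissions by a unitary shower.

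\subsection{Cross-checks}

\emph{Drell--Yan and Higgs production.} Take $\mu_a=\mu_b=\mu_R=Q$. Equation~(\ref{eq:J01}) gives $J_0=0$ and $J_1=-C_a\pi^2/3$. The finite one-loop terms are $V=C_F(\pi^2-8)$ and $V=C_A(\pi^2+\frac{11}{3})$, respectively. Equation~(\ref{eq:Delta}) becomes
\begin{equation}
\Delta_{q\bar q}=\frac{\alpha_s}{2\pi}C_F\Big(\frac{4\pi^2}{3}+\frac12\Big),\qquad
\Delta_{gg}=\frac{\alpha_s}{2\pi}\Big[C_A\Big(\frac{4\pi^2}{3}+\frac{473}{36}\Big)-\frac{59}{18}T_f\Big].
\end{equation}
Both agree with Ref.~\cite{Jadach:2016}.

\emph{The process $e^+e^-\to q\bar q$.} This tests the final-state channels. Here $\xi_j=1$, $G_j=\hat P_j/u$ and $\Delta=\frac{\alpha_s}{2\pi}C_F(5-\frac{2\pi^2}{3})$. Let $x_1,x_2$ be the quark energy fractions and $w=(1-x_2)/\xi=zu/(1-\xi u)$. After partial fractioning, the part of the exact real distribution that is singular for emitter 1 is
\[
\frac{\alpha_s}{2\pi}\,C_F\,\frac{1+z^2-2\xi^2w(1-w)}{\xi\,w}\,d\xi\,dw .
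\]
A small cutoff $w>\delta$ corresponds to $u>\delta/z$. Summing over both emitters, the integral of $R-D$ relative to the Born cross section is
\begin{equation}
\frac{\alpha_s}{2\pi}\,2C_F\int_0^1dz\Big[-(1-z)-\frac{1+z^2}{1-z}\ln z\Big]
=\frac{\alpha_s}{2\pi}C_F\Big(\frac{2\pi^2}{3}-\frac72\Big).
\end{equation}
Adding $\Delta$ gives the known correction $3C_F\alpha_s/(4\pi)$.

\emph{Scale dependence.} This tests the coupling between the initial-state and the other channels. For a general process, shift $L_a$ by $\delta L$ and collect the coefficient of $O(\Phi)$ in Eq.~(\ref{eq:master}), in units of $\delta L\,\alpha_s/2\pi$. The evolution of the Born PDF gives $(P^+\otimes f)_a+\gamma_af_a$. The change of $d\tilde\Lambda_a$ subtracts the unregularised convolution with $P$. The channels that give up part of $\E$ add $2C_af_a\int d\xi\,h/\xi$. The sum is
\[
f_a\Big[\gamma_a+2C_a\int_0^1d\xi\,\frac{h-1}{\xi}\Big]=f_a\,(\gamma_a+C_a\ell).
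\]
It is cancelled by the $L_a$-dependence of Eq.~(\ref{eq:Delta}).

\section{Summary and outlook}

We have shown that the PDFs of the MC factorisation scheme, without modification, support \krknlo{} matching for processes with any number of massless or massive coloured particles. The emission distributions (\ref{eq:G}) are non-negative at full colour. The NLO corrections reduce to the PDF-independent weights built from Eqs.~(\ref{eq:WR}) and (\ref{eq:Delta}), together with a finite tree-level sample. The factorisation scales are free for processes with jets. Otherwise they are limited by $C_aL_a+C_bL_b\le J_0$, and no regular set of distributions can exceed this limit.

The results are analytical, and no numerical implementation is reported. The first emission has to be generated with the distributions and maps of Section~3, which differ from those of a standard dipole shower when the final state is coloured. We make no claim about the logarithmic accuracy of the matched shower. Global-recoil maps like ours can conflict with next-to-leading-logarithmic showers, and alternatives have recently been proposed~\cite{Caletti}. Combining them with the condition (\ref{eq:tune}) is a natural next step.

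\appendix
\section{The partition integral for massless partons}

We use the stereographic coordinate $\zeta=e^{-y+i\phi}$, in which the dipole takes a well-known form (see e.g.\ Ref.~\cite{Hatta}). The beams lie at $\zeta_a=0$ and $\zeta_b=\infty$. In four dimensions, colour conservation gives
\begin{equation}
\E\,[dn]=-\frac12\sum_{i,l}\TT il\Big|\frac1{\zeta-\zeta_i}-\frac1{\zeta-\zeta_l}\Big|^2\frac{d^2\zeta}{\pi}
=\sum_{i,l\ne b}\frac{\TT il}{(\zeta-\zeta_i)(\bar\zeta-\bar\zeta_l)}\,\frac{d^2\zeta}{\pi}.
\end{equation}
First take $S_a=\theta(y-Y)$ with $Y>y_+$. This is the disc $|\zeta|<e^{-Y}$, inside which each $1/(\zeta-\zeta_j)$ has a convergent Taylor series. The mixed terms between $a$ and $j$ vanish on azimuthal integration. The term $i=l=a$, with $C_a/u_a$ subtracted, gives $-2C_aY$. Each pair $j,j'$ gives $\sum_{m\ge1}(e^{-2Y}/\zeta_j\bar\zeta_{j'})^m/m$ times its correlator.

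The function $S_a$ of Eq.~(\ref{eq:Sa}) is the uniform average of such steps over $y_++\tau_a<Y<y_++2\tau_a$. With $\omega_{jj'}=e^{y_j+y_{j'}-2y_++i(\phi_j-\phi_{j'})}$ we obtain
\begin{equation}
I_a=-C_a(2y_++3\tau_a)+\frac1{2\tau_a}\sum_{j,j'}\TT j{j'}\,
{\rm Re}\Big[\Li\big(\omega_{jj'}e^{-2\tau_a}\big)-\Li\big(\omega_{jj'}e^{-4\tau_a}\big)\Big].
\end{equation}
The expression for $I_b$ follows by reversing all rapidities. With massive coloured legs, $I_{a,b}$ are convergent angular integrals of elementary functions. They are needed only to fix the partition, and Eq.~(\ref{eq:Delta}) does not require their evaluation.

\end{document}
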